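\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{quest}[lem]{Question}
\newtheorem*{coroa}{Corollary A}
\newtheorem*{corob}{Corollary B}
\newtheorem*{coroc}{Corollary C}
\newtheorem*{thmd}{Theorem D}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\DeclareMathOperator{\Cliff}{Cliff}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Res}{Res}

\title{On the failure of normality for higher secant varieties of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section*{Introduction}

We show that the Clifford index of a curve does not govern the normality of its higher secant varieties in the way that it governs the first. In particular, the natural secant analogue of the normal generation theorem of Green and Lazarsfeld is false, even for general canonical curves.

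Let $C$ be a smooth complex projective curve of genus $g$, embedded in $\PP(H^0(L))$ by a very ample line bundle $L$. Its $k$-th secant variety
$$\Sigma_k(L)\subset \PP(H^0(L))$$
is the closure of the union of the $k$-planes spanned by $k+1$ points of $C$. The bundle $L$ is \emph{$m$-very ample} if every effective divisor of degree $m+1$ imposes independent conditions on $H^0(L)$. When $L$ is $(2k+1)$-very ample, $\Sigma_k(L)$ is smooth away from $\Sigma_{k-1}(L)$ \cite{B}, and the first question about its singularities is whether they are normal.

Ullery \cite{U} proved that $\Sigma_1(L)$ is normal if $L$ is $3$-very ample and $L(-2x)$ is normally generated for all $x\in C$. Ein, Niu and Park \cite{ENP} proved that $\Sigma_k(L)$ is normal for every $k$ when $\deg L\ge 2g+2k+1$, and later that its tangent cones are normal as well \cite{ENP2}. For varieties of higher dimension, see \cite{CLPS} and \cite{CP}.

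Green and Lazarsfeld \cite[Theorem 1]{GL} showed that a very ample $L$ is normally generated once $\deg L\ge 2g+1-2h^1(L)-\Cliff(C)$. It is natural to ask whether the bound of Ein, Niu and Park can be lowered by the same amount. That is, must $\Sigma_k(L)$ be normal if $L$ is $(2k+1)$-very ample and
\begin{equation}\tag{$*$}
\deg L\ge 2g+2k+1-2h^1(L)-\Cliff(C)\,?
\end{equation}
For the canonical bundle $K$, condition $(*)$ reads $\Cliff(C)\ge 2k+1$. For $k=1$ the answer is yes, by \cite{U} and \cite{GL}. We show that in general it is no.

We begin with three consequences of the main theorem. The first says that the bound $2g+2k+1$ cannot be lowered even by two, however general the curve is, and that a fixed excess of very ampleness does not help.

\begin{coroa}
Let $c\ge 0$ be an integer, and let $C$ be any curve of genus $g\ge (2c+5)^2-1$. Then there are an integer $k\ge1$ and a nonspecial $(2k+1+c)$-very ample line bundle $L$ on $C$ such that $\deg L\ge 2g+2k-1$ and $\Sigma_k(L)$ is not normal.
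\end{coroa}

For canonical curves the failure begins at $k=2$.

\begin{corob}
Let $(g,k)=(11,2)$ or $(15,3)$, and let $C$ be a curve of genus $g$ with $\Cliff(C)=2k+1$, for instance a general one. Then $\Sigma_k(K)$ is not normal at any point of $C$.
\end{corob}

On a general canonical curve, $(*)$ allows $k$ to be as large as about $g/4$. Obstructions appear at half of that value.

\begin{coroc}
Fix $\varepsilon>0$ and let $g$ be sufficiently large in terms of $\varepsilon$. Let $k\ge(\frac18+\varepsilon)g$, and let $C$ be a curve of genus $g$ with $\Cliff(C)\ge 2k+1$. Then:
\begin{enumerate}
\item for every $p\in C$ there are $i\ge1$ and $j\ge0$ with $2i+j\le 2k$ such that $\Sigma_i(K(-jp))$ is not normal;
\item some reduced tangent cone of $\Sigma_k(K)$ is not normal.
\end{enumerate}
\end{coroc}

The bundles in (1) are $(2i+1)$-very ample and satisfy $(*)$ with $i$ in place of $k$. In Corollaries A and C(1), the proof shows that one member of an explicit finite list is not normal, without saying which. In particular, we do not prove that $\Sigma_k(K)$ itself is non-normal throughout the range of Corollary C.

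All three corollaries come from a numerical obstruction to normality. We write $[w^r]P$ for the coefficient of $w^r$ in a power series $P$.

\begin{thmd}
Let $k\ge1$, and let $L$ be a $(2k+1)$-very ample line bundle on $C$ which is either nonspecial or equal to $K$. Set
$$
P(w)=\begin{cases}
(1+w)^g(1-w)^{2g+2k+1-\deg L}&\text{if $L$ is nonspecial},\\[4pt]
\dfrac{(1+w)^g(1-w)^{2k+5}}{1-3w+w^2}&\text{if $L=K$}.
\end{cases}
$$
Fix $p\in C$ and $1\le r\le k+1$. Suppose that $\Sigma_k(L)$ is normal at $p$, and that $\Sigma_i(L(-jp))$ is normal at $p$ whenever $1\le i\le r-2$ and $0\le j\le 2(k-i)-1$. Then $[w^r]P\ge0$.
\end{thmd}

The proof has two parts. Ullery's method \cite{U} deduces normality from the surjectivity of multiplication maps on a fiber of Bertram's resolution, by means of the theorem on formal functions. We first prove a partial converse. The difficulty is to extend sections from the fiber to its formal neighborhood, and we do so by comparison with a product of two secant bundles. In the second part, the resulting surjectivity allows us to compute the dimension of a space of equations of a smaller secant variety. That dimension is $[w^r]P$.

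\section{The geometry of the secant bundle}

We first recall Bertram's resolution \cite{B}, in its affine form. Fix $p\in C$. For any line bundle $L$ we write $L_j=L(-jp)$.

Let $C_n$ be the $n$-th symmetric product of $C$, where $C_0$ is a point. For $q\in C$, let $X_q=q+C_{n-1}\subset C_n$; this is an ample divisor. Let $E_{n,L}$ be the rank $n$ bundle on $C_n$ whose fiber over $D$ is $H^0(L|_D)$, and put
$$Y_n(L)=\Spec_{C_n}\Sym E_{n,L}=\{(D,u): D\in C_n,\ u\in H^0(L|_D)^*\}.$$

For the rest of this section, $L$ is $(2n-1)$-very ample and $V=H^0(L)$. Then $Y_n(L)$ is a subbundle of $C_n\times V^*$, so the projection
$$f:Y_n(L)\to V^*$$
is proper. Its image is the affine cone $\widehat\Sigma$ over $\Sigma_{n-1}(L)$. The spans of two effective divisors of degree at most $n$ meet exactly in the span of their greatest common divisor. Hence $f$ is birational onto $\widehat\Sigma$, and $f_*\OO$ is the normalization of $\OO_{\widehat\Sigma}$.

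We say that $(n,L)$ is \emph{$m$-normal} if
$$S^mV\to H^0(C_n,S^mE_{n,L})$$
is surjective. Thus $\widehat\Sigma$ is normal if and only if $(n,L)$ is $m$-normal for all $m$.

For $1\le i\le n$, a vector $u\in V^*$ has \emph{order $i$} if it lies in $H^0(L|_{ip})^*$ but not in $H^0(L|_{(i-1)p})^*$. The vectors of order one are those lying over $p$. If $u$ has order $i$, then $f^{-1}(u)$ is supported on
$$F=\{(ip+D,u):D\in C_{n-i}\}\cong C_{n-i}.$$
Let $\I$ be the ideal sheaf of $F$, and let $N^*=\I/\I^2$. Choose a decomposition $V=T\oplus H^0(L_{2i})$. The following form of Terracini's lemma is known (see \cite{B}, \cite{U} and \cite{ENP}); we include the short proof.

\begin{lem}\label{conormal}
The scheme-theoretic fiber $f^{-1}(u)$ is $F$. Moreover
$$N^*\cong (T\otimes\OO_F)\oplus E_{n-i,L_{2i}},$$
and $df^*:V\otimes\OO_F\to N^*$ is the sum of the identity on $T$ and the evaluation map on $H^0(L_{2i})$.
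\end{lem}

\begin{proof}
We compute $df$ at $(ip+D,u)$. Choose a coordinate $z$ and a trivialization of $L$ near each point of $ip+D$. Then $Y_n(L)$ is locally a product with one factor for each such point. At a point of multiplicity $\mu$, the factor consists of pairs $(a,b)$ of polynomials, with $a$ monic of degree $\mu$ and $\deg b<\mu$. The associated functional takes $s$ to the sum of the residues of $sb\,dz/a$. So $df$ sends $(\dot a,\dot b)$ to the principal part of
$$\dot b/a-b\dot a/a^2 .$$
At our point $a=z^\mu$. Away from $p$ we have $b=0$, and we obtain all poles of order at most $\mu$. At $p$, the polynomial $b$ vanishes to order exactly $\mu-i$, and we obtain all poles of order at most $\mu+i$.

The image of $df$ is therefore $H^0(L|_{2ip+D})^*$. Its dimension is $n+i$, which is the codimension of $F$. Hence $df^*:V\otimes\OO_F\to N^*$ is surjective, and on fibers it is the restriction $V\to H^0(L|_{2ip+D})$. Both assertions follow.
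\end{proof}

Consider the following two conditions on the triple $(n,L,u)$:
\begin{itemize}
\item[(U)] $H^0(\OO/\I^{m+1})\to H^0(\OO/\I^m)$ is surjective for all $m$;
\item[(P)] $\Sym V\to H^0(\OO/\I^m)$ is surjective for all $m$.
\end{itemize}
In (P), polynomials of degree less than $m$ suffice, as one sees by expanding around $u$. Part (b) of the next lemma is Ullery's argument \cite{U}.

\begin{lem}\label{formal}
Let $u$ have order $i$.
\begin{enumerate}
\item[(a)] If $\widehat\Sigma$ is normal at $u$ and \emph{(U)} holds, then \emph{(P)} holds.
\item[(b)] If $(n-i,L_{2i})$ is $m$-normal for all $m$, then \emph{(P)} holds and $\widehat\Sigma$ is normal at $u$.
\end{enumerate}
\end{lem}

\begin{proof}
By the theorem on formal functions, $\widehat\Sigma$ is normal at $u$ if and only if
$$\widehat\OO_{V^*,u}\to\varprojlim H^0(\OO/\I^m)$$
is surjective. Under (U), the limit surjects onto each of its terms. This gives (a).

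In (b), Lemma \ref{conormal} shows that $S^mV\to H^0(S^mN^*)=H^0(\I^m/\I^{m+1})$ is surjective for all $m$. Induction on $m$ gives (P). The displayed map is surjective on associated graded rings, so it is surjective.
\end{proof}

\section{Proof of the main theorem}

We start with the converse to Lemma \ref{formal}(b). In the first four lemmas, $L$ is any $(2n-1)$-very ample line bundle and the notation is that of Section 1. The first lemma concerns projection from $p$.

\begin{lem}\label{project}
Suppose that \emph{(P)} holds for $(n,L,u)$, where $u$ has order one. Then for every $m$:
\begin{enumerate}
\item[(a)] the map $H^1(S^mE_{n,L_1})\to H^1(S^mE_{n,L})$ is injective;
\item[(b)] if $(n,L_1)$ is $m$-normal, then so is $(n,L)$.
\end{enumerate}
\end{lem}

\begin{proof}
The bundle $E_{n,L_1}$ is the kernel of the evaluation map $E_{n,L}\to L|_p\otimes\OO_{X_p}$. Put $Q=S^mE_{n,L}/S^mE_{n,L_1}$. Both statements follow if $S^mV\to H^0(Q)$ is surjective.

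Choose $a\in V$ with $u(a)=1$. Let $Y'\subset Y_n(L)$ be the hypersurface $a=1$, and let $\I'$ be the ideal of $F$ in $Y'$. Near a point of $X_p$, choose an equation $t$ of $X_p$ and a frame $a,b_1,\dots,b_{n-1}$ of $E_{n,L}$ such that $ta,b_1,\dots,b_{n-1}$ is a frame of $E_{n,L_1}$. Then $\I'=(t,b_1,\dots,b_{n-1})$. Setting $a=1$ identifies $Q$ with $\OO_{Y'}/\I'^m$, because both are
$$\bigoplus_{|\nu|<m}\bigl(\OO_{C_n}/(t^{m-|\nu|})\bigr)\,b^\nu .$$
The open set $a\neq0$ in $Y_n(L)$ is $\C^*\times Y'$, so $H^0(\OO/\I^m)$ surjects onto $H^0(\OO_{Y'}/\I'^m)$. By (P), every element of the latter space is the restriction of a polynomial of degree less than $m$. On $Y'$, such a polynomial agrees with a form of degree $m$.
\end{proof}

The next lemma is the key step.

\begin{lem}\label{lift}
Let $u$ have order $i<n$. If
$$H^1(S^mE_{n-i,L_{2i}})\to H^1(S^mE_{n-i,L})$$
is injective for all $m$, then \emph{(U)} holds for $(n,L,u)$.
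\end{lem}

\begin{proof}
Consider the addition morphism
$$\alpha:Y_i(L)\times Y_{n-i}(L)\to Y_n(L),\qquad ((D_1,u_1),(D_2,u_2))\mapsto (D_1+D_2,u_1+u_2).$$
Let $\widetilde F$ be the product of the point $(ip,u)$ with the zero section of $Y_{n-i}(L)$. Write $\J$ for its ideal and $\widetilde N^*=\J/\J^2$. The map $\alpha$ takes $\widetilde F$ isomorphically onto $F$. Hence we have a commutative square whose horizontal arrows are connecting maps:
$$
\begin{array}{ccc}
H^0(\OO/\I^m)&\longrightarrow&H^1(S^mN^*)\\[2pt]
\downarrow&&\downarrow\\[2pt]
H^0(\OO/\J^m)&\longrightarrow&H^1(S^m\widetilde N^*).
\end{array}
$$
We must show that the top arrow is zero.

If $\mathfrak n$ is the maximal ideal of $(ip,u)$ in $Y_i(L)$, then
$$\OO/\J^m=\bigoplus_{e<m}\bigl(\OO_{Y_i(L)}/\mathfrak n^{m-e}\bigr)\otimes_\C S^eE_{n-i,L}.$$
So $H^0(\OO/\J^{m+1})\to H^0(\OO/\J^m)$ is surjective, and the bottom arrow is zero.

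It remains to see that the right arrow is injective. Lemma \ref{conormal}, applied to $Y_i(L)$, gives $\mathfrak n/\mathfrak n^2=H^0(L|_{2ip})$. Thus
$$\widetilde N^*=\bigl(H^0(L|_{2ip})\otimes\OO\bigr)\oplus E_{n-i,L}.$$
The composite $f\circ\alpha$ is the sum of the two maps to $V^*$. Therefore, over $D\in C_{n-i}$, the map $N^*\to\widetilde N^*$ sends the class of $s\in V$ to $(s|_{2ip},s|_D)$. It carries $T\otimes\OO$ isomorphically onto a complement of $E_{n-i,L}$. On $E_{n-i,L_{2i}}$ it is the natural map to $E_{n-i,L}$. Consequently the right arrow is the direct sum over $e$ of the maps
$$S^{m-e}T\otimes H^1(S^eE_{n-i,L_{2i}})\to S^{m-e}T\otimes H^1(S^eE_{n-i,L}),$$
and these are injective by hypothesis.
\end{proof}

Condition (P) does not immediately give surjectivity on graded pieces, since a polynomial may vanish to higher order along $F$ than at $u$. This cannot happen in low degree.

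\begin{lem}\label{lowdegree}
Let $u$ have order $i<n$, and put $h=n-i$. If \emph{(P)} holds for $(n,L,u)$, then $(h,L_{2i})$ is $(h+1)$-normal.
\end{lem}

\begin{proof}
For $m\le h$, the map $S^mH^0(L_{2i})\to H^0(S^mE_{h,L_{2i}})$ is injective. Indeed, a form in its kernel vanishes on all linear combinations of $m$ points of the cone over $C$. Its full polarization then vanishes on all $m$-tuples of such points, and these points span $H^0(L_{2i})^*$. By Lemma \ref{conormal}, the map $S^mV\to H^0(S^mN^*)$ is also injective for $m\le h$.

Now take
$$\rho\in H^0(S^{h+1}E_{h,L_{2i}})\subset H^0(\I^{h+1}/\I^{h+2})\subset H^0(\OO/\I^{h+2}).$$
By (P), it is the image of a polynomial. Write this polynomial as $\phi_0+\phi_1+\cdots$, with $\phi_m\in S^mV$ in coordinates centered at $u$. The injectivity just proved gives successively $\phi_0=\dots=\phi_h=0$. So $\phi_{h+1}$ maps to $\rho$, and so does its component in $S^{h+1}H^0(L_{2i})$.
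\end{proof}

We next restate this conclusion in terms of line bundles. Let $B_{s,L}$ be the line bundle on $C_s$ obtained by descending $L^{\boxtimes s}$. The K\"unneth formula gives
\begin{equation}\label{kunneth}
H^0(B_{s,L})=S^sH^0(L),\qquad H^1(B_{s,L})=S^{s-1}H^0(L)\otimes H^1(L).
\end{equation}
Let $\Delta\subset C_s$ be the big diagonal with its reduced structure. Following \cite{ENP}, put
$$A_{s,L}=B_{s,L}(-\Delta).$$
Its sections are the symmetric sections of $L^{\boxtimes s}$ that vanish, necessarily to order at least two, on the diagonals of $C^s$. They are the forms of degree $s$ containing $\Sigma_{s-2}(L)$. For $q\in C$, restriction to $X_q$ gives an exact sequence
\begin{equation}\label{restrict}
0\to A_{s,L(-q)}\to A_{s,L}\to A_{s-1,L(-2q)}\to0 .
\end{equation}

\begin{lem}\label{diagonal}
If $(n,L)$ is $(n+1)$-normal, then $H^0(B_{n+1,L})\to H^0(B_{n+1,L}|_\Delta)$ is surjective.
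\end{lem}

\begin{proof}
Let $Z$ be the $(n+1)$-fold fiber power over $C_n$ of the universal divisor. Among $n+1$ points of a divisor of degree $n$, two coincide. Hence the natural map $Z\to C^{n+1}\to C_{n+1}$ has image $\Delta$. The scheme $Z$ is finite, flat and generically \'etale over $C_n$, so it is reduced, and the map factors through $\Delta$. Pullback gives an injection
$$H^0(B_{n+1,L}|_\Delta)\hookrightarrow H^0(Z,L^{\boxtimes(n+1)})^{\mathfrak S_{n+1}}=H^0(S^{n+1}E_{n,L}).$$
This injection is compatible with the maps from $S^{n+1}H^0(L)$, and the lemma follows.
\end{proof}

For the rest of this section, $L,k,p,r$ are as in Theorem D and its hypotheses are in force. Given an analytic neighborhood $\Omega$ of $p$, call a pair $(s,D)$ \emph{admissible} if $0\le s\le r$ and $D$ is an effective divisor supported in $\Omega$ with
$$\deg D+2s\le 2k+4 .$$
If $s\ge1$ then $\deg D\le 2k+2$, so $H^1(L(-D))\to H^1(L)$ is an isomorphism.

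\begin{lem}\label{inject}
If $\Omega$ is small enough, then
$$H^1(A_{s,L(-D)})\to H^1(B_{s,L(-D)})$$
is injective for every admissible pair $(s,D)$.
\end{lem}

\begin{proof}
Note that $L_j$ is $(2n-1)$-very ample whenever $j+2n\le 2k+2$. We first claim:
\begin{equation}\label{claim}
\begin{gathered}
\text{(P) holds for $(n,L_j,u)$ with $u$ of order one,}\\
\text{whenever $1\le n\le r-1$, $j\ge0$ and $j+2n\le 2k+1$.}
\end{gathered}
\end{equation}
For $n=1$ this follows from Lemma \ref{formal}(b). Let $n\ge2$. By induction, Lemma \ref{project}(a) applies to $(n-1,L_{j+1})$ and to $(n-1,L_j)$. Hence $H^1(S^mE_{n-1,L_{j+2}})\to H^1(S^mE_{n-1,L_j})$ is injective for all $m$, and Lemma \ref{lift} gives (U). By hypothesis $\Sigma_{n-1}(L_j)$ is normal at $p$, so Lemma \ref{formal}(a) gives (P). This proves \eqref{claim}.

Now fix $1\le n\le r-1$ and put $i=k+1-n\ge1$. The normal locus is open, so the cone over $\Sigma_k(L)$ is normal at some vector $u$ of order $i$. By \eqref{claim}, Lemma \ref{project} applies to $(n,L_j)$ for $0\le j\le 2i-1$. Part (a) of that lemma and Lemma \ref{lift} give (U) for $(k+1,L,u)$, and hence (P). By Lemma \ref{lowdegree}, the pair $(n,L_{2i})$ is $(n+1)$-normal. By Lemma \ref{project}(b), so is $(n,L_j)$ for $0\le j\le 2i$.

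Put $s=n+1$. Lemma \ref{diagonal} shows that
$$H^0(B_{s,L(-D)})\to H^0(B_{s,L(-D)}|_\Delta)$$
is surjective for $D=jp$ with $j+2s\le 2k+4$. As $D$ varies in $C_j$, the source has constant dimension, while the dimensions of the kernel and of the target are upper semicontinuous. So the map is surjective for all $D$ near $jp$. This proves the lemma for $2\le s\le r$. For $s\le1$ the two bundles coincide.
\end{proof}

We fix such an $\Omega$ and turn to the second part of the proof. Write
$$U_s(D)=H^0(A_{s,L(-D)})\subset S^sH^0(L),\qquad U_0(D)=\C .$$

\begin{lem}\label{span}
Let $(s,D)$ be admissible with $\deg D+2s\le 2k+2$. For any distinct points $q_0,\dots,q_s\in\Omega$,
$$U_s(D)=U_s(D+q_0)+\dots+U_s(D+q_s).$$
\end{lem}

\begin{proof}
Suppose that $s\ge1$ and that $(s,D'+q)$ is admissible. By Lemma \ref{inject} and \eqref{kunneth}, the space $H^1(A_{s,L(-D'-q)})$ injects into $H^1(B_{s,L(-D')})$, and hence into $H^1(A_{s,L(-D')})$. So \eqref{restrict} yields an exact sequence
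\begin{equation}\label{Useq}
0\to U_s(D'+q)\to U_s(D')\to U_{s-1}(D'+2q)\to0 .
\end{equation}
We now induct on $s$, the case $s=0$ being trivial. By \eqref{Useq} and induction,
$$U_s(D)/U_s(D+q_0)\cong U_{s-1}(D+2q_0)=\sum_{a=1}^sU_{s-1}(D+2q_0+q_a).$$
By \eqref{Useq} with $D'=D+q_a$ and $q=q_0$, the $a$-th summand is the image of $U_s(D+q_a)$.
\end{proof}

\begin{lem}\label{cohomology}
Let $(s,D)$ be admissible with $s\ge1$. Then $H^i(A_{s,L(-D)})=0$ for $i\ge2$, and
$$H^1(A_{s,L(-D)})\cong\begin{cases}0&\text{if $L$ is nonspecial},\\ U_{s-1}(D)&\text{if $L=K$}.\end{cases}$$
\end{lem}

\begin{proof}
We first compute $H^1$. The nonspecial case is immediate from Lemma \ref{inject} and \eqref{kunneth}. Let $L=K$. The same two statements give an injection
$$\tau:H^1(A_{s,K(-D)})\hookrightarrow S^{s-1}H^0(K)\otimes H^1(K)=S^{s-1}H^0(K).$$
Explicitly, $\tau$ pulls a class back to $C_{s-1}\times C$ and takes its K\"unneth component in $H^0\otimes H^1$. The pullback of $A_{s,K(-D)}$ is a subsheaf of $A_{s-1,K(-D)}\boxtimes K(-D)$, so the image of $\tau$ lies in $U_{s-1}(D)$.

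For $q\in\Omega$ outside $D$, the residue at $q$ in the last variable gives
$$0\to A_{s,K(-D)}\to A_{s,K(-D+q)}\to A_{s-1,K(-D-q)}\to0 .$$
Let $\partial_q:U_{s-1}(D+q)\to H^1(A_{s,K(-D)})$ be the connecting map. On $C_{s-1}\times C$, the sequence maps to the exterior product of $B_{s-1,K(q)}$ with $0\to K\to K(q)\to\C\to0$. The connecting map of this last sequence sends $1$ to a generator of $H^1(K)$ which is independent of $q$. Using this generator, we find that
\begin{equation}\label{tau}
\tau\circ\partial_q\ \text{ is the inclusion }\ U_{s-1}(D+q)\subset U_{s-1}(D).
\end{equation}
By Lemma \ref{span}, $\tau$ is therefore an isomorphism onto $U_{s-1}(D)$.

We prove the vanishing for $i\ge2$ by induction on $s$. Choose a large finite set $M\subset\Omega$ disjoint from $D$, and identify its subsets with reduced divisors. The divisors $X_q$, $q\in M$, have simple normal crossings. Filter $A_{s,L(-D+M)}$ by the number of poles:
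$$W_l=\sum_{S\subset M,\ |S|=l}A_{s,L(-D+S)}\qquad(0\le l\le s).$$
Then $W_0=A_{s,L(-D)}$ and $W_s=A_{s,L(-D+M)}$. Restriction to the loci $S+C_{s-l}$ gives
$$G_l:=W_l/W_{l-1}\cong\bigoplus_{|S|=l}A_{s-l,L(-D-S)} .$$
Since $X_q$ is ample, Kodaira vanishing shows that $W_s$ has no higher cohomology when $M$ is large. So it suffices to show that $W_s/W_0$ has no higher cohomology.

The pairs $(s-l,D+S)$ are admissible. By induction, $H^i(G_l)=0$ for $i\ge2$ and $l\ge1$. If $L$ is nonspecial, then $H^1(G_l)=0$ too, and we are done. If $L=K$, then by the spectral sequence of the filtration it suffices to show that the connecting map
$$\delta:H^0(G_{l+1})\to H^1(G_l)$$
is surjective for $1\le l\le s-1$. (The sheaf $G_s$ has finite support.)

Put $t=s-l-1$. We describe $G_l$ by iterated residues. These do not depend on the order of the points of $S$, because our sections are symmetric. Taking residues along $S$ and using \eqref{tau}, we see that $\delta$ is the map
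$$\bigoplus_{|R|=l+1}U_t(D+R)\to\bigoplus_{|S|=l}U_t(D+S),\qquad (\phi_R)_R\mapsto\Bigl(\sum_{R\supset S}\phi_R\Bigr)_S .$$
Fix $S$. We have $\deg D+2l+2t\le 2k+2$, so we may apply Lemma \ref{span} a total of $l+1$ times. It shows that $U_t(D+S)$ is spanned by the subspaces $U_t(D+S')$ with $S\subset S'\subset M$ and $|S'|=2l+1$.

Let $\phi\in U_t(D+S')$. The inclusion matrix between the $l$-element and the $(l+1)$-element subsets of $S'$ is invertible \cite{G}. Hence there are scalars $c_R$, for $R\subset S'$, such that $\delta((c_R\phi)_R)$ has component $\phi$ at $S$ and zero elsewhere. So $\delta$ is surjective.
\end{proof}

It remains to compute an Euler characteristic.

\begin{proof}[Proof of Theorem D]
Let $x$ be the class of $X_q$ in $C_s$, and let $\theta$ be the pullback of the theta class. We use Macdonald's formulas (\cite{M}; see also \cite[Chapters VII and VIII]{ACGH}):
$$\theta^jx^{s-j}=g(g-1)\cdots(g-j+1),\qquad \Delta\equiv2\bigl((s+g-1)x-\theta\bigr),$$
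$$\operatorname{td}(C_s)=\Bigl(\frac{x}{1-e^{-x}}\Bigr)^{s-g+1}\exp\Bigl(\theta\Bigl(\frac1{e^x-1}-\frac1x\Bigr)\Bigr).$$
For a line bundle $L'$ of degree $d$ we have $A_{s,L'}\equiv ax+2\theta$, where $a=d-2(s+g-1)$. Riemann--Roch and the substitution $w=1-e^{-x}$ give
\begin{align*}
\chi(A_{s,L'})&=\Res_{x=0}\ e^{ax}(1-e^{-x})^{g-s-1}\Bigl(2+\frac1{e^x-1}\Bigr)^g\,dx\\
&=[w^s]\,(1+w)^g(1-w)^{2g+2s-d-3}.
\end{align*}

Take $D=(2k+4-2r)p$. If $L$ is nonspecial, Lemma \ref{cohomology} gives
$$\dim U_r(D)=\chi(A_{r,L(-D)})=[w^r]P .$$
If $L=K$, it gives $\chi(A_{s,K(-D)})=\dim U_s(D)-\dim U_{s-1}(D)$ for $1\le s\le r$. Summing, we obtain
\begin{align*}
\dim U_r(D)&=\sum_{l=0}^r\,[w^{r-l}]\,(1+w)^g(1-w)^{2k+3-2l}\\
&=[w^r]\,\frac{(1+w)^g(1-w)^{2k+3}}{1-w/(1-w)^2}=[w^r]P .
\end{align*}
In both cases $[w^r]P$ is a dimension, so it is nonnegative.
\end{proof}

\section{Corollaries}

Each corollary amounts to finding a negative coefficient of $P$.

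\begin{proof}[Proof of Corollary A]
Put $k=\lfloor g/2\rfloor-c-2$. Let $L=K\otimes M$, where $M$ is a general line bundle of degree $2k+1$. Then $L$ is nonspecial of degree $2g+2k-1$.

Suppose that $H^1(L(-D))\ne0$ for an effective divisor $D$ of degree $2k+2+c$. Then $M\cong\OO(D-D')$ for an effective divisor $D'$ of degree $c+1$. Such bundles form a family of dimension at most $2k+2c+3<g$, so a general $M$ is not among them. Hence $L$ is $(2k+1+c)$-very ample.

Here $P=(1+w)^g(1-w)^2$, and
$$[w^r]P=\binom gr-2\binom g{r-1}+\binom g{r-2}=\frac{g!}{r!\,(g+2-r)!}\Bigl((g+2-2r)^2-(g+2)\Bigr).$$
For $r=k+1$ we have $0<g+2-2r\le 2c+5$. Since $(2c+5)^2<g+2$, the coefficient is negative.

By Theorem D, either $\Sigma_k(L)$ is not normal, or $\Sigma_i(L_j)$ is not normal for some $i\ge1$ and $j\ge0$ with $2i+j\le 2k-1$. In the second case, $L_j$ is nonspecial and $(2i+1+c)$-very ample, and it has degree at least $2g+2i$. Either case proves the corollary.
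\end{proof}

For the other two corollaries, recall that a curve with $\Cliff(C)\ge2k+1$ has gonality at least $2k+3$. By Riemann--Roch, $K$ is then $(2k+1)$-very ample.

\begin{proof}[Proof of Corollary B]
Fix $p\in C$. We apply Theorem D with $r=3$, so the auxiliary hypothesis concerns only $\Sigma_1(K_j)$ for $0\le j\le 2k-3$. For such $j$, the bundle $K_{j+2}$ is very ample, has $h^1=1$, and has degree at least $2g-2k-1$. It is normally generated by the theorem of Green and Lazarsfeld quoted in the introduction. By Lemma \ref{formal}(b), $\Sigma_1(K_j)$ is normal at $p$.

It therefore suffices to check that $[w^3]P<0$. We have
$$(1-3w+w^2)^{-1}=1+3w+8w^2+21w^3+\cdots .$$
For $(g,k)=(11,2)$ the numerator of $P$ is $1+2w-8w^2-18w^3+\cdots$, so
$$[w^3]P=21+16-24-18=-5 .$$
For $(g,k)=(15,3)$ it is $1+4w-5w^2-40w^3+\cdots$, so
\[[w^3]P=21+32-15-40=-2 .\qedhere\]
\end{proof}

The constant $1/8$ in the last corollary marks the point at which two real saddle points become complex.

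\begin{proof}[Proof of Corollary C]
(1) The assertion for a given $k$ implies it for all larger $k$. So we may assume that $k=\lceil\beta g\rceil$ for a fixed $\beta$ with $\frac18<\beta<\frac16$. Put $n=k+1$ and $e=2k+5$. By Theorem D, it suffices to show that $[w^{n-l}]P<0$ for some $l\ge0$ which is bounded independently of $g$.

The critical points of $\Phi(w)=(1+w)^g(1-w)^ew^{-n}$ other than $\pm1$ are the roots of
$$(g+e-n)w^2-(g-e)w+n .$$
After division by $g$, this polynomial tends to $(1+\beta)w^2-(1-2\beta)w+\beta$, whose discriminant is $1-8\beta<0$. So for large $g$ the roots are $\rho\exp(\pm\sqrt{-1}\,\vartheta)$, where $\vartheta$ converges to a point of $(0,\pi/2)$ and
$$\rho^2\to\frac\beta{1+\beta}<\frac17<\Bigl(\frac{3-\sqrt5}2\Bigr)^2 .$$
In particular $P$ is holomorphic on $|w|\le\rho$, and
$$[w^{n-l}]P=\frac1{2\pi}\int_{-\pi}^{\pi}\Phi(w)\,\frac{w^l}{1-3w+w^2}\,dt,\qquad w=\rho\exp(\sqrt{-1}\,t).$$

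On this circle, $\log|\Phi|$ equals
$$\tfrac g2\log(1+\rho^2+2\rho\cos t)+\tfrac e2\log(1+\rho^2-2\rho\cos t)$$
up to a constant. This is a strictly concave function of $\cos t$ with a critical point at $\cos\vartheta$. So $|\Phi|$ attains its maximum exactly at the two saddle points, and these maxima remain nondegenerate in the limit. Laplace's method gives, for each fixed $l$,
$$[w^{n-l}]P=a_g\,\rho^l\bigl(\cos(\psi_g+l\vartheta)+o(1)\bigr),$$
where $a_g>0$ and $\psi_g\in\mathbb R$ do not depend on $l$. The angle $\vartheta$ is less than $\pi/2$ and is bounded away from zero. Hence $\cos(\psi_g+l\vartheta)\le-\frac12$ for some bounded $l$. For large $g$, the corresponding coefficient is negative.

(2) Suppose that all reduced tangent cones of $\Sigma_k(K)$ are normal. The same then holds for the affine cone $\widehat\Sigma$ over $\Sigma_k(K)$, away from its vertex. Fix $p\in C$, and let $u$ have order $i$, where $1\le i\le k$.

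By Lemma \ref{conormal}, the blow-up of $Y_{k+1}(K)$ along $F$ maps onto the blow-up of $\widehat\Sigma$ at $u$. So the reduced tangent cone at $u$ is the image in $V^*$ of the normal bundle of $F$. By the same lemma, this image is the product of $T^*$ with the affine cone over $\Sigma_{k-i}(K_{2i})$. It follows that $(h,K_j)$ is $m$-normal for all $m$ whenever $1\le h\le k$ and $j+2h=2k+2$.

The same holds whenever $0\le h\le k$ and $j+2h\le 2k+2$. This is trivial for $h=0$. In general we use ascending induction on $h$ and descending induction on $j$: Lemma \ref{formal}(b), applied using $(h-1,K_{j+2})$, gives (P), and Lemma \ref{project}(b) then passes from $(h,K_{j+1})$ to $(h,K_j)$.

One more application of Lemma \ref{formal}(b) shows that $\Sigma_h(K_j)$ is normal at $p$ whenever $2h+j\le 2k$. But the proof of (1) produces such a variety which is not normal at $p$.
\end{proof}

Theorem D gives only a necessary condition for normality, and we have no sufficient condition that matches it. This leaves the following question.

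\begin{quest}
Fix $\varepsilon>0$, and let $C$ be a general curve of large genus $g$. Is $\Sigma_k(K)$ normal for $k\le(\frac18-\varepsilon)g$? Is it non-normal whenever $k\ge(\frac18+\varepsilon)g$ and $2k+1\le\Cliff(C)$?
\end{quest}

\end{document}
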